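\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{obs}[lem]{Observation}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\sAn}{\mathrm{sAn}}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\nerve}{\mathrm{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\RFib}{RFib}
\DeclareMathOperator{\sRFib}{sRFib}
\DeclareMathOperator*{\colim}{colim}

\title{A proof by descent that Rezk's nerve is fully faithful}
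\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the equivalence between categories and complete Segal animae from
the Yoneda lemma and descent for right fibrations.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\sAn=\Fun(\simp^\op,\An)$ be the category of simplicial animae.%
\footnote{Throughout, ``category'' means $(\infty,1)$-category and ``anima''
means $\infty$-groupoid. The small ones form the categories $\Cat$ and $\An$.}
The full inclusion $\simp\subset\Cat$ extends uniquely to a colimit-preserving
functor $\ac$ on $\sAn$, the \emph{associated category}. It is part of an
adjunction
\[
  \ac\colon\sAn\rightleftarrows\Cat:\!\nerve,
  \qquad \nerve_n(C)=\Hom_\Cat([n],C),
\]
whose right adjoint is the \emph{Rezk nerve} and whose unit we denote by
$\eta$. This note gives a new proof of the following result.

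\begin{thm*}
The functor $\nerve\colon\Cat\to\sAn$ is fully faithful, and a simplicial anima
lies in its essential image if and only if it is a complete Segal anima.
\end{thm*}

Here $X\in\sAn$ is \emph{Segal} if restriction to the edges
$\{i-1,i\}\subseteq[n]$ is an equivalence
\[
  X_n\longrightarrow X_1\times_{X_0}\dots\times_{X_0}X_1
\]
for all $n\geq 2$. For such $X$, let $X_1^\sim\subseteq X_1$ consist of the
edges $e$ that admit $\sigma,\tau\in X_2$ with
$d_0\sigma\simeq e\simeq d_2\tau$ and with $d_1\sigma$ and $d_1\tau$ degenerate
up to homotopy. One says that $X$ is \emph{complete} if
$s_0\colon X_0\to X_1^\sim$ is an equivalence.

These notions are due to Rezk \cite{Rezk}. The theorem was proved with
point-set models by Joyal and Tierney \cite[Section 4]{JT} and by Lurie
\cite[Corollary 4.3.16]{LurieGoo}, and through an axiomatic characterisation by
Barwick and Schommer-Pries \cite{BSP}. Closest to this note is the
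model-independent proof of Hebestreit and Steinebrunner \cite{HS}. We follow
their reduction of the theorem to the claim that
$\eta\colon X\to\nerve\ac(X)$ induces equivalences on morphism animae when $X$
is Segal. To prove that claim, they write $\ac(X)$ as a localisation of a
cocartesian unstraightening, pass to the category of simplices of $X$, compute
morphism animae by a calculus of fractions, and finally trace the unit through
these identifications by means of lax naturality squares.

We need none of these four steps, and use $\ac(X)$ only through its universal
property. Pullback along $\eta$ identifies right fibrations over $\nerve\ac(X)$
with right fibrations over $X$, because both satisfy descent in $X$ and $\eta$
is invertible on simplices. By the Yoneda lemma this identification carries
slices to slices, and the fibres of slices are the morphism animae. All
comparison maps are induced by $\eta$, so nothing has to be matched with the
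unit afterwards. The invariance of right fibrations is itself known from work
of Rasekh \cite{Rasekh} and of Barkan and Steinebrunner \cite{BS}. Our point is
that it can be proved in a few lines without the theorem, and then implies it.
Remark~\ref{rem:literature} lists the sources of the ideas involved.

\section{Recollections on Segal animae and right fibrations}

For vertices $x,y$ of a simplicial anima $X$, write $\Hom_X(x,y)$ for the fibre
of $(d_1,d_0)\colon X_1\to X_0\times X_0$ over $(x,y)$, and
$\id_y\in\Hom_X(y,y)$ for the degenerate edge. Call $f\colon X\to Y$
\emph{fully faithful} if all the maps $\Hom_X(x,y)\to\Hom_Y(fx,fy)$ are
equivalences, and \emph{essentially surjective} if $\pi_0X_0\to\pi_0Y_0$ is
surjective. When $X$ is Segal, the sets $\pi_0\Hom_X(x,y)$ are the morphism
sets of an ordinary category $hX$, with composition induced by
$d_1\colon X_1\times_{X_0}X_1\simeq X_2\to X_1$, and $X_1^\sim$ consists of the
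edges that are invertible in $hX$; see \cite[Section 5]{Rezk}.

The next two lemmas are standard, compare \cite[Section 7]{Rezk} and
\cite[Section 2]{HS}. We include the usual proofs.

\begin{lem}\label{lem:nerve}
The functor $\nerve$ is conservative and takes values in complete Segal animae.
\end{lem}

\begin{proof}
The Segal condition for $\nerve C$ holds because
$[n]\simeq[1]\sqcup_{[0]}\dots\sqcup_{[0]}[1]$ in $\Cat$. The morphism animae
and the homotopy category of $\nerve C$ are those of $C$. Hence
$\nerve_1(C)^\sim=\Hom_\Cat([1],\core C)$, and $s_0$ identifies this with
$\core C$ since $[1]$ is weakly contractible. Finally, a functor inverted by
$\nerve$ is fully faithful and essentially surjective, hence an equivalence.
\end{proof}

\begin{lem}\label{lem:DK}
A fully faithful and essentially surjective map $f\colon X\to Y$ between
complete Segal animae is an equivalence.
\end{lem}

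\begin{proof}
Full faithfulness says that $X_1\simeq X_0^2\times_{Y_0^2}Y_1$. The functor
$hX\to hY$ is fully faithful and so reflects isomorphisms, whence also
$X_1^\sim\simeq X_0^2\times_{Y_0^2}Y_1^\sim$. By completeness this means that
the diagonal
\[
  X_0\longrightarrow X_0^2\times_{Y_0^2}Y_0\simeq X_0\times_{Y_0}X_0
\]
is an equivalence, i.e.\ that $f_0$ is an inclusion of components. Being
surjective on $\pi_0$, it is an equivalence. Then so is $f_1$ by full
faithfulness, and so is every $f_n$ by the Segal condition.
\end{proof}

Recall that a functor $F\to C$ is a right fibration if the functor
$\Ar(F)\to\Ar(C)\times_CF$ formed using targets is an equivalence. Let
$\RFib(C)\subset\Cat/C$ be the full subcategory of these, and write $F_c$ for
the fibre over $c\in C$. Besides generalities on limits, adjunctions and
presheaves, we use three facts. Their standard proofs do not involve Segal
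animae.

\begin{enumerate}
\item[(S)] \emph{Straightening.} There is an equivalence
$\RFib(C)\simeq\Fun(C^\op,\An)$, natural in $C$, under which $F\mapsto F_c$
becomes evaluation at $c$. See \cite[Theorem 2.2.1.2]{HTT} and, for naturality,
\cite[Appendix A]{GHN}.

\item[(Y)] \emph{The Yoneda lemma.} The slice $C/c$, defined by the natural
equivalence
\[
  \Hom_\Cat(K,C/c)\simeq\Hom_\Cat(K^\triangleright,C)\times_{\core C}\{c\},
\]
is a right fibration over $C$. For every $F\in\RFib(C)$, evaluation at $\id_c$
is an equivalence $\Hom_{/C}(C/c,F)\to F_c$. See
\cite[1.2.9.2, 2.1.2.2 and 4.4.4.5]{HTT}.

\item[(D)] \emph{Descent.} In $\An$, and hence in $\sAn$, colimits are stable
under pullback, and the functor taking an object to the slice category over it
sends colimits to limits. See \cite[6.1.3.9 and 6.1.3.10]{HTT}.
\end{enumerate}

In (S) and (D), slices of a category $\mathcal E$ with pullbacks are
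contravariantly functorial in the usual way, encoded by the cartesian fibration
$\Ar(\mathcal E)\to\mathcal E$. In particular, a pullback-preserving functor
$G\colon\mathcal E\to\mathcal E'$ induces functors
$\mathcal E/e\to\mathcal E'/G(e)$ that are natural in $e$.

\section{Right fibrations of simplicial animae}

A map $E\to X$ in $\sAn$ is called a \emph{right fibration} if for every $n$
the last vertex $[0]\to[n]$ induces an equivalence
\begin{equation}\label{eq:rfib}
  E_n\longrightarrow X_n\times_{X_0}E_0 .
\end{equation}
We write $\sRFib(X)\subset\sAn/X$ for the full subcategory of right fibrations,
and $E_x$ for the fibre of $E_0\to X_0$ over a vertex $x$.

\begin{obs}\label{obs:basic}\leavevmode
\begin{enumerate}
\item[(a)] Right fibrations are stable under pullback. Conversely, $E\to X$ is
a right fibration if its pullback along every $\sigma\colon\Delta^n\to X$ is
one.
\item[(b)] The subcategory $\sRFib(X)\subset\sAn/X$ is closed under colimits.
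On it, the functors $E\mapsto E_x$ preserve colimits and are jointly
conservative.
\item[(c)] The nerve of a right fibration of categories is a right fibration
with the same fibres.
\end{enumerate}
\end{obs}

\begin{proof}
Whether \eqref{eq:rfib} is an equivalence can be tested on the fibre over each
$\sigma\in X_n$, which gives (a). The source and target of \eqref{eq:rfib}, as
well as $E_x$, preserve colimits as functors of $E\in\sAn/X$. Moreover
\eqref{eq:rfib} shows that a map in $\sRFib(X)$ is an equivalence once it is
one in degree $0$. This gives (b). In (c), the case $n=1$ of \eqref{eq:rfib}
and the claim about fibres follow by taking cores. The other $n$ follow
inductively from the Segal condition.
\end{proof}

\subsection{Slices and the Yoneda lemma}

Let $j\colon\simp_\top\to\simp$ be the inclusion of the wide subcategory of
maps that preserve the largest element. It has a left adjoint $a$, which
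adjoins a new largest element, so that $a[n]=[n+1]$. Precomposition gives an
adjunction
\[
  a^*\colon\Fun(\simp_\top^\op,\An)\rightleftarrows\sAn:\!j^*
\]
with unit $s_n\colon A_n\to A_{n+1}$ and counit $d_{n+1}\colon X_{n+1}\to X_n$.
Since $[0]$ is initial in $\simp_\top$, there is a second adjunction
\[
  (-)_0\colon\Fun(\simp_\top^\op,\An)\rightleftarrows\An:\!\const,
\]
whose unit $A\to\const A_0$ consists of the last vertex maps.

Given $X\in\sAn$ and $y\in X_0$, let $A^y$ be the fibre of
$j^*X\to\const X_0$ over $y$. The \emph{slice} of $X$ at $y$ is
$X/y=a^*A^y$, equipped with the map to $X$ that is adjoint to $A^y\to j^*X$. In
degree $n$ this map is
\[
  (X/y)_n=X_{n+1}\times_{X_0}\{y\}\xrightarrow{\ d_{n+1}\ }X_n,
\]
so $(X/y)_x=\Hom_X(x,y)$. The construction is functorial in the pair $(X,y)$.

\begin{obs}\label{obs:slice}\leavevmode
\begin{enumerate}
\item[(a)] If $X$ is Segal, then $X/y\to X$ is a right fibration.
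\item[(b)] For an object $c$ of a category $C$ there is an equivalence
$\nerve(C/c)\simeq(\nerve C)/c$ over $\nerve C$ that preserves $\id_c$.
\end{enumerate}
\end{obs}

\begin{proof}
For $E=X/y$, the map \eqref{eq:rfib} is obtained from the Segal equivalence
$X_{n+1}\to X_n\times_{X_0}X_1$ by taking fibres over the last vertex $y$. For
(b), put $K=[n]$ in the definition of $C/c$ and use that
$[n]^\triangleright=a[n]$, naturally in $[n]$.
\end{proof}

\begin{lem}\label{lem:yoneda}
For every right fibration $E\to X$ in $\sAn$ and every $y\in X_0$, evaluation
at $\id_y$ is an equivalence $\Hom_{/X}(X/y,E)\to E_y$.
\end{lem}

\begin{proof}
Condition \eqref{eq:rfib} says that
$j^*E\simeq j^*X\times_{\const X_0}\const E_0$. Using the first adjunction,
this pullback and the second adjunction in turn, we get
\begin{align*}
  \Hom_{/X}(a^*A^y,E)
  &\simeq\Hom_{/j^*X}(A^y,j^*E)\\
  &\simeq\Hom_{/\const X_0}(A^y,\const E_0)\\
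  &\simeq\Hom_{/X_0}(A^y_0,E_0).
\end{align*}
The last term is $E_y$, because $A^y_0=\{y\}$. The composite takes $g$ to the
restriction of $g_0$ along the unit $s_0\colon A^y_0\to A^y_1=(X/y)_0$, which
is $g(\id_y)$.
\end{proof}

\subsection{Right fibrations over associated categories}

We first treat nerves, and then pass to arbitrary simplicial animae by descent.

\begin{lem}\label{lem:over-nerve}
The nerve induces an equivalence $\nerve\colon\RFib(C)\to\sRFib(\nerve C)$,
natural in the category $C$.
\end{lem}

\begin{proof}
The functor exists and preserves fibres by Observation~\ref{obs:basic}(c). It
is natural in $C$ because the nerve preserves pullbacks. On both sides the
fibre functors preserve colimits and are jointly conservative, by (S) and
Observation~\ref{obs:basic}(b). So our functor is conservative and preserves
colimits. As its source is a presheaf category, it has a right adjoint $R$.
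Let $\epsilon$ be the counit. For $E\in\sRFib(\nerve C)$ and $c\in C$ there is
a commutative square
\[\begin{tikzcd}[column sep=huge]
  \Hom_{/C}(C/c,RE) \ar[r,"{g\,\mapsto\,\epsilon\circ\nerve g}"]
     \ar[d,"{\ev_{\id_c}}"'] &
  \Hom_{/\nerve C}(\nerve(C/c),E) \ar[d,"{\ev_{\id_c}}"] \\
  (\nerve RE)_c \ar[r,"\epsilon"] & E_c .
\end{tikzcd}\]
The top map is the adjunction equivalence. The left map is an equivalence by
(Y), and the right one by Observation~\ref{obs:slice}(b) and
Lemma~\ref{lem:yoneda}. Hence $\epsilon$ is an equivalence on every fibre, and
so an equivalence. By the triangle identities, a conservative left adjoint with
invertible counit is an equivalence.
\end{proof}

\begin{prop}\label{prop:descent}
For every simplicial anima $X$, pullback along the unit is an equivalence
\[
  \eta^*\colon\sRFib(\nerve\ac(X))\longrightarrow\sRFib(X).
\]
\end{prop}

\begin{proof}
The functor $\eta^*$ is natural in $X$, since $\eta$ is. We claim that its
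source and target both take the canonical colimit
$X\simeq\colim_{\Delta^n\to X}\Delta^n$ to a limit. By
Lemma~\ref{lem:over-nerve} and (S), the source is naturally equivalent to
$\Fun(\ac(X)^\op,\An)$, and the claim follows because $\ac$ preserves colimits.
For the target, (D) gives an equivalence
\[
  \sAn/X\simeq\lim_{\Delta^n\to X}\sAn/\Delta^n,
\]
and by Observation~\ref{obs:basic}(a) it restricts to an equivalence between
the full subcategories $\sRFib(X)$ and $\lim\sRFib(\Delta^n)$.

We may therefore assume that $X=\Delta^n$. In this case
$\eta\colon\Delta^n\to\nerve[n]$ is itself an equivalence, since
$\simp\to\Cat$ is fully faithful.
\end{proof}

\begin{cor}\label{cor:ff}
If $X$ is a Segal anima, then $\eta\colon X\to\nerve\ac(X)$ is fully faithful.
\end{cor}

\begin{proof}
Put $Y=\nerve\ac(X)$ and fix $y\in X_0$. By functoriality of slices, $\eta$
induces a map
\[
  \varphi\colon X/y\longrightarrow\eta^*(Y/\eta y)
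\]
over $X$. On fibres over $x$ it is the map
$\Hom_X(x,y)\to\Hom_Y(\eta x,\eta y)$ given by $\eta$, so we have to show that
$\varphi$ is an equivalence. Both $X$ and $Y$ are Segal, so $\varphi$ is a
morphism of $\sRFib(X)$ by Observation~\ref{obs:slice}(a). For
$E\in\sRFib(Y)$ consider the composite
\begin{align*}
  \Hom_{/Y}(Y/\eta y,E)
  &\xrightarrow{\ \eta^*\ }\Hom_{/X}(\eta^*(Y/\eta y),\eta^*E)\\
  &\xrightarrow{\ -\circ\varphi\ }\Hom_{/X}(X/y,\eta^*E)
   \xrightarrow{\ \ev_{\id_y}\ }(\eta^*E)_y=E_{\eta y}.
\end{align*}
It is evaluation at $\eta(\id_y)\simeq\id_{\eta y}$. Thus the composite and the
third map are equivalences by Lemma~\ref{lem:yoneda}, and the first map is one
by Proposition~\ref{prop:descent}. It follows that $-\circ\varphi$ is an
equivalence. By the same proposition every object of $\sRFib(X)$ is of the form
$\eta^*E$, so $\varphi$ is an equivalence.
\end{proof}

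\begin{rem}\label{rem:literature}\leavevmode
\begin{enumerate}
\item Right (or left) fibrations of simplicial spaces, and versions of
Lemma~\ref{lem:yoneda}, appear in the work of Kazhdan and Varshavsky \cite{KV},
Boavida de Brito \cite{BdB} and Rasekh \cite{Rasekh}. The definition is
attributed to Rezk in \cite{BS}. The comonad $a^*j^*$ is the classical
d\'ecalage.

\item Together, Lemma~\ref{lem:over-nerve} and Proposition~\ref{prop:descent}
identify $\sRFib(X)$ with presheaves on $\ac(X)$. Model-categorical versions of
this are in \cite{BdB} for Segal spaces and in \cite{Rasekh} in general. Barkan
and Steinebrunner \cite{BS} derive it from their necklace formula for
Segalification, taking the equivalence between categories and complete Segal
animae as known.

\item Reducing statements about fibrations to the case of simplices by descent
is also how Martini approaches the Grothendieck construction for complete Segal
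objects in a topos \cite[Section 4]{Martini}. Computing morphism animae in a
colimit from the fibrations over it is a directed form of the encode--decode
method of homotopy type theory. Sattler and W\"arn \cite{SW} use this idea for
cocomma categories and localisations.
\end{enumerate}
\end{rem}

\section{Proof of the main theorem}

It remains to account for the objects of $\ac(X)$.

\begin{lem}\label{lem:es}
The unit $\eta\colon X\to\nerve\ac(X)$ is essentially surjective for every
$X\in\sAn$.
\end{lem}

\begin{proof}
Let $i\colon D\to\ac(X)$ be the inclusion of the full subcategory of objects
equivalent to $\eta x$ for some $x\in X_0$. Then $\nerve_n(D)$ is the union of
those components of $\nerve_n(\ac(X))$ whose simplices have all their vertices
in $D$. So $\eta$ factors through $\nerve(i)$. By adjunction the identity of
$\ac(X)$ factors through $i$, and hence $D=\ac(X)$.
\end{proof}

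\begin{proof}[Proof of the theorem]
Nerves are complete Segal animae by Lemma~\ref{lem:nerve}. Conversely, let $X$
be a complete Segal anima. The unit $X\to\nerve\ac(X)$ is fully faithful by
Corollary~\ref{cor:ff} and essentially surjective by Lemma~\ref{lem:es}, so it
is an equivalence by Lemma~\ref{lem:DK}. This identifies the essential image of
$\nerve$.

In particular $\eta_{\nerve C}$ is an equivalence for every category $C$. By a
triangle identity, $\nerve$ then inverts the counit $\ac(\nerve C)\to C$. Since
$\nerve$ is conservative, the counit is an equivalence, which means that
$\nerve$ is fully faithful.
\end{proof}

\end{document}
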